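\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Optimal Exponent in the Prokhorov Bound for Partial Sums of Strongly Mixing Functional Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the partial sum process of reconstructed, $\alpha$-mixing random functions approaches its Brownian limit. Suppose that the functions have $J$ moments, H\"older exponent above $1/2$, mixing coefficients of order $h^{-\nu}$, and reconstruction errors with $J$th moment of order $N^{-\gamma}$. If $p=J(\nu+1)/(J+\nu)>2$, the Prokhorov distance is $\mathcal O(N^{-\tau})$ for every $\tau<\min\{(p-2)/(2p+2),\gamma/J\}$, and this threshold cannot be raised. Previously only an unspecified positive exponent was available, under stronger assumptions. The proof gives a coupling at the Koml\'os--Major--Tusn\'ady rate, up to a factor $N^\varepsilon$, for every $p>2$ and without any condition on the long-run covariance. For general $\alpha$-mixing sequences with $p>4$, this appears to be new even for real-valued data.

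\medskip\noindent
\emph{Keywords:} coupling, functional time series, invariance principle, sparse functional data, strong mixing. \emph{MSC 2020:} 60F17, 62M10, 62R10.
\end{abstract}

\section{Introduction}

Quantitative invariance principles allow a statistician to replace a partial sum process by a Brownian motion with a controlled error. For functional time series reconstructed from sparse measurements, such a principle was established by Kutta and Kokoszka \cite{KK}. Their main theorem bounds the Prokhorov distance between the partial sum process $P_N$ and its limit $W$ by $CN^{-\tau}$ for some $\tau>0$. The exponent is not identified, and the proof passes through a normal approximation of order $N^{-1/20}$.

This paper improves that theorem in four ways. First, we obtain every exponent below an explicit threshold $\tau_*$, which approaches $1/2$ as moments, mixing and reconstruction improve. Second, we show that $\tau_*$ is optimal on fixed and on infinite domains. Third, we relax the conditions $J>4$ and $\nu>3+9/(J-4)$ of \cite{KK} to $J>2$ and $\nu>J/(J-2)$. This is the threshold for the scalar central limit theorem under polynomial mixing \cite{DMR94}. Fourth, the underlying coupling passes the error level $N^{1/4}$ for unnormalized sums, at which the results known to us for general strongly mixing sequences stop.

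Section \ref{s:lit} compares our results with the literature, and Section \ref{s:pre} collects notation and tools. The main theorems and an outline of the proof are in Section \ref{s:main}, followed by two consequences in Section \ref{s:cons}. Complete proofs are given in the Supplementary Information after the references.

\section{Discussion of related research}\label{s:lit}

\textbf{Independent data} For i.i.d.\ real variables with $p$ moments, the optimal coupling error for the sums is $N^{1/p}$ and the optimal Prokhorov exponent is $(p-2)/(2p+2)$; see \cite{Bor,KMT,Sak}. Recently, Fang, Su, Wang and Wang \cite{FSWW} obtained a dimension-free coupling for i.i.d.\ vectors, with error $N^{1/4}\log N$ in the Euclidean norm under a trace condition. We measure the error in a weaker norm, which suffices for the supremum norm of H\"older functions and permits faster rates. The higher-order Yurinskii coupling of \cite{CMU} concerns a single sum of independent vectors, and its faster rates generally require a non-Gaussian target.

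\textbf{Dependence} For strictly stationary, real, strongly mixing sequences, the error $N^{1/p}$ was reached up to logarithms by Merlev\`ede and Rio \cite{MR} for $p\le3$, and by Dedecker, Merlev\`ede and Rio \cite{DMR} for bounded variables and $p\le4$. These are the closest results on rates. Within their range they lose only logarithms, hold almost surely and use weaker dependence coefficients, and we do not improve on them there. All $p>2$ are covered by \cite{BLW,KW} for functions of i.i.d.\ innovations. Those proofs condition on the innovations, which a general mixing sequence does not have. Further functional rates under dependence appear in \cite{Haf,CKD}, and dimension-dependent couplings in \cite{MS}.

\textbf{Methods} Several ingredients of our proof are borrowed. Gaussian smoothing combined with Strassen's theorem goes back to Yurinskii \cite{Yur}, and dyadic decompositions of time to \cite{KMT}. Cumulant expansions of Stein's identity are due to Barbour \cite{Bar}, and expansions for $1$-dependent sums to Heinrich \cite{Hei}; we use the M\"obius form of the cluster expansion from statistical mechanics. Transport along a Gaussian interpolation, with Hermite expansions of the velocity, is used in \cite{LNP,Bon,FSWW}. The new ingredients are a Stein identity of arbitrary order under $\alpha$-mixing alone (Lemma \ref{l:stein}) and a cumulant bound that tolerates degenerate long-run covariances (Lemma \ref{l:cum}).

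\textbf{Comparison to existing work} Table \ref{tab} summarizes the discussion.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Paper & Space & Dependence & Coupling error for the sums\\
\hline\hline
\cite{KMT} & $\R$ & i.i.d. & $N^{1/p}$, all $p>2$\\
\cite{FSWW} & $\R^D$, any $D$ & i.i.d. & $N^{1/4}\log N$\\
\cite{BLW,KW} & $\R$, $\R^d$ & Bernoulli shifts & $N^{1/p}$, all $p>2$\\
\cite{MR} & $\R$ & $\alpha$-mixing & $N^{1/p}$ up to logarithms, $p\le3$\\
\cite{DMR} & $\R$, bounded & $\alpha$-mixing & $N^{1/p}$ up to logarithms, $p\le4$\\
\cite{KK} & $\mathcal C_0(I,\R^d)$ & $\alpha$-mixing & $N^{1/2-\tau}$, $\tau>0$ unspecified\\
This work & $\mathcal C_0(I,\R^d)$ & $\alpha$-mixing & $N^{1/p+\varepsilon}$, all $p>2$\\
\hline
\end{tabular}
\caption{Gaussian couplings for fully observed data.}\label{tab}
\end{table}

\section{Preliminaries}\label{s:pre}

\subsection{Notation}

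\textbf{Functions} For $I$ a compact interval or $I=\R$, let $\mathcal C_0(I,\R^d)$ be the space of continuous functions, which vanish at infinity if $I=\R$. The supremum over all arguments and components is denoted by $\|\cdot\|$, and $\pi_\infty$ is the associated Prokhorov metric.

\textbf{Vectors} We write $|\cdot|$ for the Euclidean norm, which for tensors is the Hilbert--Schmidt norm. The $L^r$ norm of $|Y|$ is $\|Y\|_r$. For matrices, $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm op}$ are the trace and operator norms, and $\preceq$ is the positive semidefinite order. For a sequence $(y_i)$ we put $y(A)=\sum_{i\in A}y_i$, and $y[j,k]=y_j+\dots+y_k$.

\textbf{Exponents} Throughout, $J>2$ and $\nu>J/(J-2)$, and
\[
p=\frac{J(\nu+1)}{J+\nu},\qquad \mu=\frac{\nu(J-2)}{J}>1 .
\]
Since $p\le\nu+1$ and $p-2=p(\mu-1)/(\nu+1)$, we have
\begin{equation}\label{e:exp}
2<p\le \nu+1,\qquad p-2\le\mu-1,\qquad 2-\mu\le 2/p .
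\end{equation}

\subsection{Probabilistic tools}

The mixing coefficient of two $\sigma$-fields is $\sup|\PP(A\cap B)-\PP(A)\PP(B)|$. For a sequence, $\alpha(h)$ is the supremum over $j$ of the coefficient between the variables up to time $j$ and those from time $j+h$ on. We use five known results.

\begin{itemize}
\item[(T1)] \cite[Lemma 2.2]{DP} If $U,V$ are Hilbert space valued and measurable for $\sigma$-fields with coefficient $\alpha$, then for $2<r\le\infty$,
\[
|\E\ip UV-\ip{\E U}{\E V}|\le15\alpha^{1-2/r}\|U\|_r\|V\|_r .
\]
By duality, the same bound holds for $\|\Cov(U,V)\|_{\rm tr}$. Also $\E|\E(V|\mathcal F)-\E V|\le15\alpha\|V\|_\infty$, where $\mathcal F$ is the first $\sigma$-field.
\item[(T2)] \cite[Theorem 6.2, for polynomial rates]{Rio} For real, centered $Y_i$ with $\|Y_i\|_J\le1$ and $\alpha(h)\le C_1h^{-\nu}$, and all $r\ge1$, $y>0$,
\[
\PP\Big(\max_{k\le m}|Y[1,k]|>y\Big)\le C(r,J,\nu,C_1)\{(m/y^2)^r+my^{-p}\}.
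\]
\item[(T3)] \cite{Fre} For a real martingale started at $0$ with differences bounded by $b$, the probability that its modulus exceeds $y$ while its predictable variation is at most $v$ is at most $2\exp(-y^2/(2v+2by))$.
\item[(T4)] \cite{Jan} All $L^r$ norms of a Hilbert space valued polynomial of bounded degree in Gaussian variables are comparable, with dimension-free constants. If $G\sim\mathcal N(0,C)$ has density $\phi$ and $\mathsf H_r=(-1)^r\nabla^r\phi/\phi$, then for bounded $f$ and any tensor $A$ of order $r$,
\[
\nabla^r\E f(y+G)=\E[f(y+G)\mathsf H_r(G)],\qquad \E\ip A{\mathsf H_r(G)}^2\le r!\,|(C^{-1/2})^{\otimes r}A|^2 .
\]
\item[(T5)] \cite{Str} If $\PP(U\in\mathcal K)\le\PP(\operatorname{dist}(V,\mathcal K)\le r)+\eta$ for all closed sets $\mathcal K$ of a Polish space, then some coupling has $\PP(\operatorname{dist}(U,V)>r)\le\eta$. Couplings with a common marginal can be glued \cite[Lemma A.1]{BP}.
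\end{itemize}
We also use that the coefficients of a polynomial, of bounded degree in a bounded number of variables, are at most a constant times its supremum on the unit cube.

\section{An invariance principle with optimal exponent}\label{s:main}

\subsection{The framework}

We work in the model of \cite{KK}. The latent functions $X_i$ take values in $\mathcal C_0(I_1,\R^d)$. One observes reconstructions $X_{i,M}=\mathscr A_M(X_i,\delta_{i,M})\in\mathcal C_0(I_2,\R^d)$, where $I_2\subset I_1$, the maps $\mathscr A_M$ are measurable, and the $\delta_{i,M}$ are random distortions. With $M=M_N$, let
\[
P_N(\lambda,u)=\frac1{\sqrt N}\sum_{i=1}^{\lfloor\lambda N\rfloor}\{X_{i,M_N}(u)-\E X_{i,M_N}(u)\},\qquad\lambda\in[0,1],\ u\in I_2 .
\]
Let $W$ be the centered Brownian motion in $\mathcal C_0(I_2,\R^d)$ for which $W(1)$ has the long-run covariance
\[
\Cov(X_1(u),X_1(v))+\sum_{h\ge1}\{\Cov(X_1(u),X_{1+h}(v))+\Cov(X_{1+h}(u),X_1(v))\}.
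\]
This is the symmetrized form of the kernel in \cite{KK}.

\subsection{Bounds on the Prokhorov distance}

\begin{ass}\label{a1}
For some $J>2$, $\nu>J/(J-2)$, $\xi>1/2$ and $\gamma>0$, the following holds uniformly in all indices and arguments.
\begin{itemize}
\item[i)] (Dependence) $(X_i)$ is weakly stationary, and $(X_i,\delta_{i,M})_i$ satisfies $\alpha(h)\le C_1h^{-\nu}$.
\item[ii)] (Smoothness and moments) $\E\|X_i\|^J\le C_2$ and $\E|X_i(u)-X_i(v)|^J\le C_2|u-v|^{\xi J}$.
\item[iii)] (Approximation) $\E\|X_i-X_{i,M_N}\|^J\le C_3N^{-\gamma}$ and $\E|X_{i,M_N}(u)-X_{i,M_N}(v)|^J\le C_3|u-v|^{\xi J}$.
\end{itemize}
\end{ass}

\begin{ass}\label{a2}
One of the following holds. In cases i) and iii) we set $\rho=0$.
\begin{itemize}
\item[i)] (Fixed domain) $I_2$ is compact, of length at most $C_4$.
\item[ii)] (Increasing domain) $I_2=I_2(N)$ is compact, of length at most $C_4N^\rho$, with $0<\rho<1-2/p$.
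\item[iii)] (Infinite domain) $I_1=I_2=\R$, and for some $\kappa>0$ and all $i,M,y$, both $\E\sup_{|u|>y}|X_i(u)|^2$ and $\E\sup_{|u|>y}|X_{i,M}(u)|^2$ are at most $C_5\exp(-y^\kappa)$.
\end{itemize}
\end{ass}

These are the assumptions of \cite{KK}, with weaker restrictions on $J$ and $\nu$ and an explicit range for $\rho$. Define
\[
\tau_*=\min\Big\{\frac{p-2-p\rho}{2(p+1)},\ \frac\gamma J\Big\}.
\]

\begin{theorem}\label{t:main}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $\varepsilon>0$.
\begin{itemize}
\item[i)] For every $N$ and $x\in[N^{1/p},N^{1/2}]$, the data can be coupled with $W$ so that
\[
\PP\Big(\|P_N-W\|>CN^\varepsilon\big\{N^{(\rho-1)/2}x+N^{-\gamma/J}\big\}\Big)\le CN^{1+\varepsilon}x^{-p}.
\]
\item[ii)] For every $N$, we have $\pi_\infty(P_N,W)\le CN^{-\tau_*+\varepsilon}$.
\end{itemize}
The constant $C$ depends only on $\varepsilon$, $d$ and the constants in the assumptions.
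\end{theorem}

\begin{theorem}\label{t:low}
Fix $J,\nu,\gamma$ as above, $\xi\in(1/2,1]$, and a fixed or infinite domain. For every $\tau>\tau_*$ there are data satisfying Assumptions \ref{a1} and \ref{a2} such that $N^\tau\pi_\infty(P_N,W)\to\infty$.
\end{theorem}

For $\rho=0$, the first entry of $\tau_*$ is the optimal exponent for i.i.d.\ real variables with $p$ moments. The infinite dimension therefore costs nothing in the exponent. Under the conditions of \cite{KK} one has $p>3.7$, so this entry exceeds $0.18$. We do not claim that $\tau_*$ is optimal on increasing domains, and we leave open whether $N^\varepsilon$ can be replaced by a logarithmic factor.

Theorem \ref{t:main} is deduced from a result for vectors. Consider the setting
\begin{itemize}
\item[(V)] $Y_1,Y_2,\dots$ are centered vectors in $\R^D$ with $\|Y_i\|_J\le1$ and $\alpha(h)\le C_1h^{-\nu}$. The set $\Theta$ is a finite subset of the unit ball, and $|y|_\Theta=\max_{\theta\in\Theta}|\ip\theta y|$. Both $D$ and the cardinality of $\Theta$ are at most $N^{C_0}$, and $N^{1/p}\le x\le N^{1/2}$.
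\end{itemize}

\begin{theorem}\label{t:vec}
In setting (V), let $(Y_i)$ be weakly stationary with long-run covariance $\Sigma$. For each $\varepsilon>0$ there is a coupling with a Brownian motion $B$ of covariance $\Sigma$ such that
\[
\PP\Big(\sup_{t\le N}\big|Y[1,\lfloor t\rfloor]-B(t)\big|_\Theta>CN^\varepsilon x\Big)\le CN^{1+\varepsilon}x^{-p},
\]
where $C$ depends only on $J,\nu,C_0,C_1,\varepsilon$.
\end{theorem}

\noindent{\sc Outline of the proof.}
\emph{Step 1:} We form blocks of length slightly below $x^2$ and truncate their sums at $x$. The result is a bounded and almost $1$-dependent sequence.

\emph{Step 2:} For such sequences we prove a Stein identity with cumulants of all orders up to a large $K$. Strong mixing does not separate a block from its past and future simultaneously. We avoid this problem by moving a cut through the sequence, with an independent copy on one side, so that only one-sided mixing is used.

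\emph{Step 3:} We pass to Haar coefficients and split their space into bands on which the variance is roughly constant. Each cumulant tensor is bounded by the standard deviations of just two of its bands.

\emph{Step 4:} We interpolate between the Haar coefficients and their Gaussian counterpart. Each cumulant is expressed as a velocity pointing into its band of least variance, and by Step 3 the total displacement is small.

Finally, since $\xi>1/2$, the functions lie in a Hilbert space on which point evaluations are bounded. This reduces Theorem \ref{t:main} to Theorem \ref{t:vec}. \hfill$\square$

\section{Mathematical consequences}\label{s:cons}

In this section the functions are fully observed, $X_{i,M}=X_i$, so that $\gamma$ is arbitrary. The domain is fixed or infinite.

\begin{corollary}
Under Assumptions \ref{a1} and \ref{a2}, for each $\varepsilon>0$ there are couplings, one for each $N$, with
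\[
\max_{k\le N}\Big\|\sum_{i=1}^k(X_i-\E X_i)-\sqrt N\,W(k/N)\Big\|=o_P(N^{1/p+\varepsilon}).
\]
\end{corollary}
\begin{proof}
We may assume that $\varepsilon$ is small. Apply Theorem \ref{t:main} i) with $\gamma=J$, with $\varepsilon/3$ in place of $\varepsilon$, and with $x=N^{1/p+\varepsilon/3}$.
\end{proof}

Constant functions on a compact interval are allowed, so the corollary covers real-valued sequences. For bounded variables one may let $J\to\infty$, which gives the error $N^{1/(\nu+1)+\varepsilon}$ for every $\nu>1$. The corresponding result of \cite{DMR} stops at $\nu=3$. We do not assert an almost sure version.

\begin{corollary}
If Assumptions \ref{a1} and \ref{a2} hold for all $J$ and $\nu$, then $\pi_\infty(P_N,W)=\mathcal O(N^{-1/2+\varepsilon})$ for every $\varepsilon>0$.
\end{corollary}
\begin{proof}
Take $\gamma=J$ and let $J,\nu\to\infty$ in Theorem \ref{t:main} ii).
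\end{proof}

\newpage
\begin{center}{\LARGE\bf Supplementary Information}\end{center}
\appendix

\section{Proof of Theorem \ref{t:vec}}

\subsection{Preliminaries}

We write $a\lesssim b$, or $a=O(b)$, if $|a|\le C(\log N)^Cb$, where $C$ depends only on $J,\nu,C_0,C_1,\varepsilon$. We may assume that $N$ is large and that $\varepsilon$ is so small that $H:=N^\varepsilon$ satisfies $H^{\nu+3}\le N^{1/p}$.

Put $m=\lceil x^2/H\rceil$, so that $x\le m\le N$. Let $n\ge2$ be the smallest power of two with $nm\ge N$. Then $nm\le2N$. Block $i\in[1,n]$ consists of the times $(i-1)m<j\le im$, and $\mathcal F_i$ is the $\sigma$-field generated by the corresponding $Y_j$. Fix integers $K\ge3$ and $q\ge4K\nu$ with $H^K\ge N^{2+p/2}$, and set
\[
\eta=m^{-\nu+1/2}+H^{-K-1}.
\]
The blocks up to $i$ and those from $i+2$ on have mixing coefficient $\alpha\le C_1m^{-\nu}$. Hence $\alpha^{1-2K/q}\lesssim\eta$. By (T1), \emph{two variables bounded in $L^{q/K}$, one on each side of an omitted block, have covariance $O(\eta)$.}

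By \eqref{e:exp}, $n^2m^{-\nu+1/2}\le4H^{\nu+2}x^{-1}(Nx^{-p})^2$. Together with the choice of $K$, this gives
\begin{equation}\label{e:eta}
n^2\eta\lesssim H^{-1}Nx^{-p}\le H^{-1}.
\end{equation}

\subsection{Step 1: Blocking and truncation}

Let $U_i$ be the sum over block $i$, and $U_i^*$ the largest norm of an initial partial sum of that block. Set
\[
\bar U_i=U_i1\{|U_i|\le x\}-\E[U_i1\{|U_i|\le x\}],\qquad E_i=U_i-\bar U_i .
\]
The two lemmas of this step do not require stationarity.

\begin{lemma}\label{l:trunc}
Outside an event of probability $O(Nx^{-p})$, we have $\max_iU_i^*\le x$ and $\sum_i|E_i|\lesssim x$. Moreover, $\sum_{i,j}\|\Cov(E_i,E_j)\|_{\rm tr}\lesssim x^2$.
\end{lemma}
\begin{proof}
Let $z$ be an independent standard normal vector. For $r\ge J$, Minkowski's inequality gives $\E_z\|\ip z{Y_j}\|_J^r\le r^{r/2}$, where the inner norm refers to the data. Taking $r$ of order $\log N$ shows that each fixed moment of $\max_{j\le 2N}\|\ip z{Y_j}\|_J$ is $O(1)$. Also $\PP_z(|\ip zv|\ge|v|)\ge1/4$ for each vector $v$. Applying (T2) conditionally on $z$ therefore gives $\PP(U_i^*>y)\lesssim(m/y^2)^r+my^{-p}$ for each fixed $r$. Since $m/x^2\le2/H$, a large $r$ yields
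\[
\PP(U_i^*>y)\lesssim my^{-p}\qquad(y\ge x).
\]
Thus $\PP(\max_iU_i^*>x)\lesssim Nx^{-p}$, and $\E[|U_i|^k1\{|U_i|>x\}]\lesssim mx^{k-p}$ for $k=1,2$. If all $U_i^*\le x$, then $\sum_i|E_i|\lesssim Nx^{1-p}\le x$.

In the covariance sum, the terms with $|i-j|\le1$ contribute $O(Nx^{2-p})$. For the others we use (T1) and $\|E_i\|_J\le2m$. They contribute $O(nm^{2-\mu})=O(Nm^{1-\mu})$, which is $O(Nx^{2-p})$ by $m\ge x$ and \eqref{e:exp}. Finally, $Nx^{2-p}\le x^2$.
\end{proof}

The next lemma will control the reconstruction error.

\begin{lemma}\label{l:err}
In setting (V), suppose that $\|\ip\theta{Y_j}\|_J\le\sigma$ for all $j$ and $\theta\in\Theta$. Then $\max_{k\le N}|Y[1,k]|_\Theta\lesssim x+\sigma\sqrt N$ outside an event of probability $O(Nx^{-p})$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:trunc}, it suffices to bound the partial sums of the $\bar U_i$ over indices of one parity. Let $\E_i$ denote conditioning on the blocks up to $i-2$. By (T1) and Markov's inequality, outside an event of probability $O(n\alpha)=O(Nx^{-p})$,
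\[
\sum_i|\E_i\bar U_i|\le x,\qquad\sum_i\big|\E_i\bar U_i^{\otimes2}-\E\bar U_i^{\otimes2}\big|\le x^2 .
\]
The martingale differences $\ip\theta{\bar U_i-\E_i\bar U_i}$ are bounded by $4x$. When the two bounds hold, their predictable variation is at most $x^2+\sum_i\E\ip\theta{U_i}^2\lesssim x^2+N\sigma^2$, for all $\theta\in\Theta$ at once. Now use (T3) and a union bound over $\Theta$.
\end{proof}

\subsection{Step 2: A Stein identity under strong mixing}

Let $\mathcal A$ be the algebra of polynomials $\varphi(\zeta)=\sum_{r=0}^K\ip{\varphi_r}{\zeta^{\otimes r}}$ on a Euclidean space, with symmetric tensors $\varphi_r$. In products, all terms of degree above $K$ are discarded. The norm $\|\varphi\|_{\mathcal A}=\sum_r|\varphi_r|$ is submultiplicative. Exponentials, logarithms and inverses are given by their power series. The \emph{order} of $\varphi$ is its lowest degree, and $\varphi(\nabla)g=\sum_r\ip{\varphi_r}{\nabla^rg}$.

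Let $y=(y_i)$ be a sequence with $y_i$ measurable for $\mathcal F_i$ and $\|y_i\|_q\le2$. For an interval $F$ and a finite set $A$ of blocks, define the following elements of $\mathcal A$:
\[
\omega_F=\E\prod_{i\in F}\big(e^{\ip{y_i}\zeta}-1\big),\qquad Z_A=\sum_{A'\subset A}\prod_{F}\omega_F,\qquad\psi_A=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\log Z_{A'} .
\]
The product in $Z_A$ runs over the maximal intervals $F$ of $A'$. For an exactly $1$-dependent sequence, $Z_A$ would be the truncated moment generating function of $y(A)$.

Since $Z_A$ factorizes across a gap in $A$, we have $\psi_A=0$ unless $A$ is an interval. If each $y_i$ is multiplied by a scalar $t_i$, the alternating sum retains only monomials containing every $t_i$, $i\in A$. Hence $\psi_A=0$ if $|A|>K$. By M\"obius inversion,
\begin{equation}\label{e:clu}
\log Z_A=\sum_{F\subset A}\psi_F,\qquad\|\psi_F\|_{\mathcal A}\le C,
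\end{equation}
where the sum is over intervals of length at most $K$. We write $\psi_F^y$ to indicate the sequence. It depends only on the law of $(y_i)_{i\in F}$, and for a linear map $T$ we have $\psi_F^{Ty}(\zeta)=\psi_F^y(T^\top\zeta)$.

\begin{lemma}\label{l:stein}
Let $y_i,u_i$ be $\mathcal F_i$-measurable with $\|y_i\|_q,\|u_i\|_q\le1$. Let $g$ be a smooth complex function with $|\nabla^rg|\le C$ for $0\le r\le K$ and $|\nabla^{K+1}g|\le CH^{-K-1}$. Then, for every interval $A\subset[1,n]$,
\[
\E\ip{u(A)}{\nabla g(y(A))}=\E\big[\psi'(\nabla)g(y(A))\big]+O(|A|^2\eta),\qquad\psi'=\sum_{F\subset A}\frac{d}{ds}\psi_F^{y+su}\Big|_{s=0}.
\]
\end{lemma}
\begin{proof}
Relabel so that $A=[1,k]$.

\textbf{Part i): removing the last summand.} In this part we only use $\|y_i\|_q\le2$. Put $y_i=0$ for $i\le0$, $Z_j=Z_{[1,j]}$ and $\mathcal U_j(\varphi)=\E[\varphi(\nabla)g(y[1,j])]$. We claim that
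\begin{equation}\label{e:ratio}
\mathcal U_j(\varphi)=\mathcal U_{j-1}(\varphi Z_j/Z_{j-1})+O(\eta\|\varphi\|_{\mathcal A}).
\end{equation}
Let $\Delta_if=f(\cdot+y_i)-f$. For any function $f$, repeated telescoping gives
\begin{align*}
f(y[1,j])=f(y[1,j-1])&+\sum_{l=1}^K(\Delta_j\cdots\Delta_{j-l+1}f)(y[1,j-l-1])\\
&+(\Delta_j\cdots\Delta_{j-K}f)(y[1,j-K-1]).
\end{align*}
Take $f=\varphi(\nabla)g$, and expand each difference by Taylor's formula up to derivatives of $g$ of order $K$. The remainders have expectation $O(H^{-K-1}\|\varphi\|_{\mathcal A})$. The last term consists only of its remainder. In the $l$th term, the Taylor coefficients depend on the blocks $j-l+1,\dots,j$ and are bounded in $L^{q/K}$. The derivatives of $g$ are bounded and depend on the blocks up to $j-l-1$. Therefore
\[
\mathcal U_j(\varphi)=\mathcal U_{j-1}(\varphi)+\sum_{l=1}^K\mathcal U_{j-l-1}(\omega_{[j-l+1,j]}\varphi)+O(\eta\|\varphi\|_{\mathcal A}).
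\]
Sorting the sets in the definition of $Z_j$ by the interval containing $j$ gives the parallel identity
\[
Z_j=Z_{j-1}+\sum_{l=1}^K\omega_{[j-l+1,j]}Z_{j-l-1}.
\]
We prove \eqref{e:ratio} by downward induction on the order of $\varphi$, starting from $\varphi=0$. Each $\omega_F\varphi$ has higher order than $\varphi$. By \eqref{e:clu}, ratios of $Z_j$'s whose indices differ by at most $K+1$ have bounded norm. Thus $l$ applications of the induction hypothesis give
\[
\mathcal U_{j-l-1}(\omega_{[j-l+1,j]}\varphi)=\mathcal U_{j-1}\big(\omega_{[j-l+1,j]}\varphi Z_{j-l-1}/Z_{j-1}\big)+O(\eta\|\varphi\|_{\mathcal A}).
\]
Summing over $l$ proves \eqref{e:ratio}. The same argument applies to translates of $g$ and with time reversed.

\textbf{Part ii): moving a cut.} Let $0\le s\le1/k$. Let $\tilde y$ be a copy of $y+su$, independent of $y$, with series $\tilde Z,\tilde\psi$. Define
\[
\varphi^{(j)}=\frac{\tilde Z_{[1,k]}}{Z_{[1,j]}\tilde Z_{[j+1,k]}},\qquad\Phi_j=\E\big[\varphi^{(j)}(\nabla)g(y[1,j]+\tilde y[j+1,k])\big].
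\]
By \eqref{e:clu},
\[
\log\varphi^{(j)}=\sum_{F\subset[1,j]}(\tilde\psi_F-\psi_F)+\sum_{F\supset\{j,j+1\}}\tilde\psi_F .
\]
Since $\psi_F^{y+su}$ is a polynomial in $s$ with bounded coefficients, $\|\tilde\psi_F-\psi_F\|_{\mathcal A}\le Cs$. Hence $\|\varphi^{(j)}\|_{\mathcal A}\le C$.

In $\Phi_j$, remove $y_j$ by \eqref{e:ratio}, conditionally on $\tilde y$. In $\Phi_{j-1}$, remove $\tilde y_j$ by the reversed version, conditionally on $y$. Up to $O(\eta)$, both operations give
\[
\E\Big[\frac{\tilde Z_{[1,k]}}{Z_{[1,j-1]}\tilde Z_{[j+1,k]}}(\nabla)\,g\big(y[1,j-1]+\tilde y[j+1,k]\big)\Big].
\]
So $\Phi_0=\Phi_k+O(k\eta)$, that is,
\[
\E g(y(A)+su(A))=\E\big[(\tilde Z_A/Z_A)(\nabla)g(y(A))\big]+O(k\eta).
\]

\textbf{Part iii): the linear term.} Put $s=t/k$ with $t\in[0,1]$. The expectation on the right is a polynomial in $t$ of degree at most $K$. So is the left side, up to a Taylor remainder $O(H^{-K-1})$, because $\|u(A)/k\|_q\le1$. The coefficients of $t$ therefore differ by $O(k\eta)$. Multiplying by $k$ proves the lemma.
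\end{proof}

\subsection{Step 3: Haar coefficients and their cumulants}

For a dyadic interval $I\subset[1,n]$ of length $T_\ell=2^\ell\ge2$, let $\phi_I$ equal $1$ on its left half, $-1$ on its right half and $0$ elsewhere. These functions form level $\ell$. The constant function $1$ forms level $0$. It receives its own index $I$, with $|I|=T_0=n$. Put $\Lambda=2x(1+\log_2n)^{1/2}$ and
\[
v_i=(\phi_I(i)\bar U_i/\Lambda)_I\in\R^{nD},\qquad\Xi=v[1,n].
\]
Then $|v_i|\le1$. Let $G$ be defined like $\Xi$, with $B(im)-B((i-1)m)$ in place of $\bar U_i$. By orthogonality of the $\phi_I$, its covariance is $C_G=\bigoplus_I|I|m\Sigma/\Lambda^2$. For $t\in[0,1]$, let
\[
C_t=(1-t^2)C_G+H^4\,\mathrm{Id}.
\]

\begin{lemma}\label{l:band}
The space $\R^{nD}$ is an orthogonal sum of $O(1)$ subspaces $\beta$, called bands, with projections $\Pi_\beta$. There are numbers $s_\beta\ge1$ and divisors $L_\beta$ of $n$ such that, for unit vectors $e\in\beta$ and $e'\in\beta'$:
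\begin{itemize}
\item[a)] $\sum_w\E\ip e{v(w)}^2\lesssim s_\beta^2$, where $w$ runs over the consecutive windows of length $L_\beta$ in $[1,n]$, and $\E\ip e\Xi^2\lesssim s_\beta^2$;
\item[b)] $\E|\Pi_\beta v(A)|^2\lesssim1$ for all intervals $A$ with $|A|\le L_\beta+2K$;
\item[c)] $|\ip e{(\Cov(\Xi)-C_G)e'}|\lesssim s_\beta+s_{\beta'}$;
\item[d)] $\|C_t^{-1/2}\Pi_\beta\|_{\rm op}\lesssim\min\{H^{-2},\,s_\beta^{-1}(1-t+1/n)^{-1/2}\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma_h$, $h\in\mathbb Z$, be the autocovariances of $(Y_j)$. By (T1), $\|\Gamma_h\|_{\rm tr}\le C(1+|h|)^{-\mu}$. By \eqref{e:exp},
\begin{equation}\label{e:bdry}
\sum_h\min(|h|,2N)\|\Gamma_h\|_{\rm tr}\lesssim N^{2/p}\le x^2 .
\end{equation}
For a square matrix $A$, let $[A]$ be the matrix absolute value of its symmetric part. Define
\[
\Sigma_1=\frac{m\Sigma}{\Lambda^2}+\frac{\mathrm{Id}}{nD},\qquad R=\frac1{\Lambda^2}\Big(\sum_h\min(|h|,2N)[\Gamma_h]+\sum_{i,j}[\Cov(E_i,E_j)]\Big)+\frac{\mathrm{Id}}{nD}.
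\]
Both traces are $O(1)$, by \eqref{e:bdry} and Lemma \ref{l:trunc}. A sum of $l$ consecutive $Y_j$ has covariance $l\Sigma-\sum_h\min(|h|,l)\Gamma_h$. Since $\bar U=U-E$, every interval $A\subset[1,n]$ satisfies
\begin{equation}\label{e:dom}
\Cov(\bar U(A)/\Lambda)\preceq2(|A|\Sigma_1+R).
\end{equation}

Split $\R^D$ into the spectral subspaces of $\Sigma_1$ for the dyadic ranges $(\lambda/2,\lambda]$. Split each of these by the spectral ranges $(\lambda'/2,\lambda']$ of the compression of $R$ to it. All eigenvalues lie between $1/(nD)$ and $O(1)$, so we obtain $O(1)$ nonzero orthogonal subspaces $\mathcal H_{\lambda,\lambda'}$. On each, the quadratic forms of $\Sigma_1$ and $R$ are comparable to $\lambda$ and $\lambda'$. The trace bounds give
\begin{equation}\label{e:dim}
(\lambda+\lambda')\dim\mathcal H_{\lambda,\lambda'}\lesssim1 .
\end{equation}
The band $\beta=(\ell,\lambda,\lambda')$ consists of the vectors $(e_I)_I$ with $e_I\in\mathcal H_{\lambda,\lambda'}$ on level $\ell$ and $e_I=0$ on the other levels. Put $s_\beta^2=T_\ell\lambda+1$. Let $L_\beta$ be the largest power of two not exceeding $\max\{1,\min(T_\ell/2,\lambda'/\lambda)\}$.

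a) The functions of level $\ell$ are constant on each window. By \eqref{e:dom}, the sum is at most $2(T_\ell/L_\beta)(L_\beta\lambda+\lambda')\lesssim T_\ell\lambda+\lambda'\lesssim s_\beta^2$. The variance of $\ip e\Xi$ is at most three times this sum, plus $O(n^2\eta)$ from nonadjacent windows.

b) Split $A$ into a bounded number of intervals on which the functions of level $\ell$ are constant. Then use \eqref{e:dom}, \eqref{e:dim} and $L_\beta\lambda\le\lambda+\lambda'$.

c) Write $\Xi=\Xi^0-\Xi^1$ according to $\bar U=U-E$. By Lemma \ref{l:trunc}, $\ip e{\Xi^1}$ and $\ip{e'}{\Xi^1}$ have variance $O(1)$. In view of a), it suffices to prove c) for $\Xi^0$.

We have $\Lambda\ip e{\Xi^0}=\sum_j\ip{f(j)}{Y_j}$ for a step function $f:\mathbb Z\to\R^D$ with $|f|\le1$, supported in $[1,nm]$. Let $f'$ correspond to $e'$. By symmetry, assume that the lengths of the two levels satisfy $T\le T'$. Then
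\[
\Lambda^2|\ip e{(\Cov(\Xi^0)-C_G)e'}|\le\sum_h\|\Gamma_h\|_{\rm op}\sum_j|f(j)|\,|f'(j+h)-f'(j)| .
\]
The function $f'$ jumps only at multiples $r$ of $mT'/2$, and its squared jumps sum to at most $8$. For any shift $j$, we have $\sum_r|f(r+j)|^2\le2$, since each Haar support of length $mT$ contains at most two of the points $r+j$. By the Cauchy--Schwarz inequality, the inner sum is at most $4|h|$. It is also at most $4N$. Now apply \eqref{e:bdry}.

d) We have $C_t\succeq\sum_\beta r_\beta^2\Pi_\beta$ with $r_\beta^2=\{(1-t)T_\ell\lambda+H^4\}/2$. Hence the norm is at most $1/r_\beta$. Since $T_\ell\lambda\lesssim n$, we have $(1-t+1/n)s_\beta^2\lesssim r_\beta^2$.
\end{proof}

Define symmetric multilinear forms $\kappa_k$, the local cumulants of $\Xi$ divided by $k!$, by
\[
\sum_{F\subset[1,n]}\psi_F^v(\zeta)=\sum_{k=2}^K\kappa_k(\zeta,\dots,\zeta).
\]
There is no linear term, because the $v_i$ are centered. Direct expansion gives $2\kappa_2=\sum_{|i-j|\le1}\Cov(v_i,v_j)$. Thus $\|2\kappa_2-\Cov(\Xi)\|_{\rm op}\lesssim n^2\eta$.

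\begin{lemma}\label{l:cum}
For $3\le k\le K$, bands $\beta_1,\dots,\beta_k$ and a unit vector $\theta\in\beta_1$,
\[
\big|\kappa_k(\theta,\Pi_{\beta_2}\cdot,\dots,\Pi_{\beta_k}\cdot)\big|\lesssim H^{2k-2}\,s_{\beta_1}\max_{j\ge2}s_{\beta_j}.
\]
\end{lemma}
\begin{proof}
Let $L=\min_jL_{\beta_j}$. After permuting the last $k-1$ arguments, the minimum is attained at $j=1$ or $j=2$.

\textbf{Part i): reduction to scalar sequences.} Let $z_3,\dots,z_k$ be independent standard normal vectors in $\beta_3,\dots,\beta_k$. Call them \emph{good} if
\[
\|\ip{z_j}{v_i}\|_q\le H^{1/2},\qquad\|\ip{z_j}{v(A)}\|_2\le H^{1/2}
\]
for all $j$, all $i$, and all intervals $A$ with $|A|\le L+2K$. Here the norms refer to the data. As functions of $z_j$, these norms have $q$th moments $O(1)$, by $|v_i|\le1$ and Lemma \ref{l:band} b). So the vectors are good with probability $1-O(N^2H^{-q/2})$, which tends to $1$.

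Fix good vectors and a unit vector $\theta'\in\beta_2$. Order $\theta,\theta'$ as $e,e'$, so that the band of $e'$ has window length $L$. For $t_2,\dots,t_k\in[0,1]$, put
\[
a_i=\ip e{v_i},\qquad b_i=H^{-2}t_2\ip{e'}{v_i},\qquad c_i=H^{-2}\sum_{j=3}^kt_j\ip{z_j}{v_i}.
\]
For large $N$, we have $\|b_i\|_q+\|c_i\|_q\le1/H$. Moreover, $\|b(A)\|_2$ and $\|c(A)\|_2$ are at most $1/2$ for intervals with $|A|\le L+2K$.

For a scalar sequence $y$ with $\|y_i\|_q\le1/H$, define
\[
\mathcal M_A(y)=\sum_{F\subset A}\frac d{ds}\psi_F^{y+sa}(\ii)\Big|_{s=0},\qquad\mathcal M=\mathcal M_{[1,n]},
\]
where $\ii$ is the imaginary unit. Lemma \ref{l:stein}, applied to the sequences $Hy$ and $a$ and the function $\exp(\ii\,\cdot/H)$, gives
\begin{equation}\label{e:tilt}
\mathcal M_A(y)\,\E e^{\ii y(A)}=\ii\,\E[a(A)e^{\ii y(A)}]+O(H|A|^2\eta).
\end{equation}

\textbf{Part ii): a bound for $\mathcal M(c+b)-\mathcal M(c)$.} Let $w_1,w_2,\dots$ be the windows of length $L$. Let $A_r$ and $A_r^+$ be $w_r$ enlarged on both sides by $K$ and by $K+1$ blocks, within $[1,n]$. Put $c^r=c+b1_{w_1\cup\dots\cup w_r}$. Only intervals $F$ meeting $w_r$ contribute to $\mathcal M(c^r)-\mathcal M(c^{r-1})$, and they lie in $A_r$. Therefore
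\[
\mathcal M(c^r)-\mathcal M(c^{r-1})=\mathcal M_{A_r^+}(c^r1_{A_r})-\mathcal M_{A_r^+}(c^{r-1}1_{A_r}).
\]
The variables $c^r(A_r)$ and $c^{r-1}(A_r)$ are centered with variance at most $1$. Hence the denominators in
\[
Q_r=\frac{e^{\ii c^r(A_r)}}{\E e^{\ii c^r(A_r)}}-\frac{e^{\ii c^{r-1}(A_r)}}{\E e^{\ii c^{r-1}(A_r)}}
\]
have modulus at least $1/2$. It follows that $\E Q_r=0$, $|Q_r|\le4$ and $\|Q_r\|_2\le6\|b(w_r)\|_2$. By \eqref{e:tilt},
\[
\mathcal M(c^r)-\mathcal M(c^{r-1})=\ii\,\E[a(A_r^+)Q_r]+O(H|A_r^+|^2\eta).
\]
For $i\notin A_r^+$ we have $\E[a_iQ_r]=O(\eta)$. Summing over $r$ and using \eqref{e:eta}, we obtain
\[
\mathcal M(c+b)-\mathcal M(c)=\ii\,\E\Big[\ip e\Xi\sum_rQ_r\Big]+O(1).
\]
If $|r-r'|\ge2K+2$, then $Q_r$ and $Q_{r'}$ have covariance $O(\eta)$. Hence $\|\sum_rQ_r\|_2^2\lesssim\sum_r\|b(w_r)\|_2^2+1$. The Cauchy--Schwarz inequality and both assertions of Lemma \ref{l:band} a) now give
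\[
|\mathcal M(c+b)-\mathcal M(c)|\lesssim s_{\beta_1}s_{\beta_2}.
\]

\textbf{Part iii): extracting the cumulant.} If $y_i=\ip\zeta{v_i}$, then $\mathcal M(y)=\sum_ll\,\ii^l\kappa_l(e,\zeta,\dots,\zeta)$. So $\mathcal M(c+b)-\mathcal M(c)$ is a polynomial in $t_2,\dots,t_k$. Its coefficient of $t_2\cdots t_k$ is $k!\,\ii^kH^{-2(k-1)}\kappa_k(\theta,\theta',z_3,\dots,z_k)$. Taking the supremum over $\theta'$ shows that, for good vectors,
\[
|\kappa_k(\theta,\Pi_{\beta_2}\cdot,z_3,\dots,z_k)|\lesssim H^{2k-2}s_{\beta_1}s_{\beta_2}.
\]
The $L^2$ norm of the left side with respect to $z_3,\dots,z_k$ is the Hilbert--Schmidt norm in the lemma. By (T4) and the Paley--Zygmund inequality, the left side is at least half its $L^2$ norm with a probability bounded below in terms of $K$. For large $N$, this event contains good vectors.
\end{proof}

\subsection{Step 4: Transport}

On $\R^{nD}$ we use the seminorm $|y|_*=\max_I|y_I|_\Theta$. Let $G_t\sim\mathcal N(0,C_t)$ be independent of $\Xi$, and put $\Xi_t=t\Xi+G_t$. With independent standard normal vectors $G',G''$, the endpoints $\Xi_1$ and $\Xi_0$ have the laws of $\Xi+H^2G'$ and $G+H^2G''$.

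\begin{lemma}\label{l:vel}
There are polynomial vector fields $u_t$ of degree less than $K$ such that, for every Lipschitz $f:\R^{nD}\to[0,1]$ and every unit vector $e$,
\[
\frac d{dt}\E f(\Xi_t)=\E\ip{\nabla f(\Xi_t)}{u_t(G_t)}+O(n^2\eta),\qquad\|\ip e{u_t(G_t)}\|_2\lesssim\frac{H^4}{1-t+1/n}.
\]
\end{lemma}
\begin{proof}
Let $g_t(y)=\E f(y+G_t)$. By (T4), $|\nabla^rg_t|\le\sqrt{r!}\,H^{-2r}$. Since $\partial_tg_t=-t\ip{C_G}{\nabla^2g_t}$, Lemma \ref{l:stein} with $y=tv$ and $u=v$ gives
\[
\frac d{dt}\E f(\Xi_t)=\E\Big[t\ip{2\kappa_2-C_G}{\nabla^2g_t(t\Xi)}+\sum_{k=3}^Kkt^{k-1}\ip{\kappa_k}{\nabla^kg_t(t\Xi)}\Big]+O(n^2\eta).
\]
Decompose each tensor into its $O(1)$ components with arguments in bands $\beta_1,\dots,\beta_k$. All derivative tensors are symmetric, so we may reorder the arguments of each component to have $s_{\beta_1}\le\dots\le s_{\beta_k}$. For such a component $A$, leave the first derivative on $f$ and move the others to the Gaussian density:
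\[
\ip A{\nabla^kg_t(y)}=\E\ip A{\nabla f(y+G_t)\otimes\mathsf H_{k-1}(G_t)}.
\]
The sum of the contractions of the components with $\mathsf H_{k-1}$, with their prefactors, defines $u_t$.

By (T4), the contribution of $A$ to $\|\ip e{u_t(G_t)}\|_2$ is at most
\[
C\,|A(e,\cdot,\dots,\cdot)|\prod_{j=2}^k\|C_t^{-1/2}\Pi_{\beta_j}\|_{\rm op}.
\]
For $k=2$, Lemma \ref{l:band} c) gives $|A(e,\cdot)|\lesssim s_{\beta_2}$. By Lemma \ref{l:band} d), the contribution is $O((1-t+1/n)^{-1/2})$.

For $k\ge3$, Lemma \ref{l:cum} gives $|A(e,\cdot,\dots,\cdot)|\lesssim H^{2k-2}s_{\beta_{k-1}}s_{\beta_k}$. Use the second bound of Lemma \ref{l:band} d) for $j=k-1,k$, and the first bound for the other $k-3$ indices. The contribution is $O(H^4/(1-t+1/n))$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:vec}.}
Let $\mathcal K\subset\R^{nD}$ be closed and nonempty, and let $d_{\mathcal K}$ be the distance to $\mathcal K$ in $|\cdot|_*$. Choose a nonincreasing $C^1$ function $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, with $|\chi'|\le2$. Put
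\[
b(t)=\frac{H^5}{1-t+1/n},\qquad r(t)=\int_t^1b(s)\,ds,\qquad f_t=\chi(d_{\mathcal K}-r(t)).
\]
The function $d_{\mathcal K}$ is Lipschitz, with $|\ip{\nabla d_{\mathcal K}}u|\le|u|_*$ almost everywhere, and $\Xi_t$ has a density. By Lemma \ref{l:vel} and $\chi'\le0$,
\begin{align*}
\frac d{dt}\E f_t(\Xi_t)&=\E\big[\chi'(d_{\mathcal K}(\Xi_t)-r(t))\{b(t)+\ip{\nabla d_{\mathcal K}(\Xi_t)}{u_t(G_t)}\}\big]+O(n^2\eta)\\
&\le2\E\big(|u_t(G_t)|_*-b(t)\big)_++O(n^2\eta).
\end{align*}
The seminorm is a maximum of at most $N^{C_0+1}$ linear forms of norm at most $1$. By (T4), the last expectation is $O(N^{C_0+1}b(t)H^{-l})$ for each fixed $l$. We take $l$ so large that this is $O(N^{-p/2})$. Integrating over $t$ and using \eqref{e:eta}, we obtain
\[
\PP(\Xi_1\in\mathcal K)\le\PP\big(d_{\mathcal K}(\Xi_0)\le r(0)+1\big)+O(Nx^{-p}),\qquad r(0)=H^5\log(n+1).
\]

Apply (T5) to the images of $\Xi_1$ and $\Xi_0$ under the linear forms defining $|\cdot|_*$, and glue the coupling to $((Y_j),G')$ and $(B,G'')$. Outside an event of probability $N^{-p/2}$, both $|G'|_*$ and $|G''|_*$ are $O(1)$. Hence $|\Xi-G|_*\lesssim H^5$ outside an event of probability $O(Nx^{-p})$.

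The Haar expansion of $1_{[1,k]}$ has at most one nonzero coefficient on each level, and each has modulus at most $1$. Consequently
\[
\max_{k\le n}|\bar U[1,k]-B(km)|_\Theta\le(1+\log_2n)\Lambda|\Xi-G|_*\lesssim H^5x .
\]
Lemma \ref{l:trunc} controls the truncation and the fluctuations of the sums inside the blocks. Since $\|\Sigma\|_{\rm op}\le C$, the fluctuations of $B$ inside the blocks are $O(\sqrt m)=O(x)$ in $|\cdot|_\Theta$, outside an event of probability $N^{-p/2}$. Replacing $\varepsilon$ by $\varepsilon/6$ finishes the proof. \hfill$\square$

\section{Proof of Theorem \ref{t:main}}

Constants may now depend on all quantities listed in the theorem. Put $\tilde X_i=X_i-\E X_i$ and $\Delta_i=X_{i,M_N}-\E X_{i,M_N}-\tilde X_i$.

\textbf{Discretization.} Let $I$ be a compact interval and $L=\max(1,\lceil|I|\rceil)$. Let $\mathcal G_j$ be the grid that divides $I$ into $L2^j$ equal cells. For a continuous function $f$, let $d_jf$ be the vector of its increments over these cells. Fix $0<\vartheta<\xi-1/2$ and $j_0\in\mathbb N$, and define the linear map
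\[
\mathcal Tf=\big(f|_{\mathcal G_0},\ (2^{j\vartheta}d_jf)_{1\le j\le j_0}\big).
\]
A point of $\mathcal G_{j_0}$ is reached from $\mathcal G_0$ by crossing at most one cell of each $\mathcal G_j$. So every component of $f(u)$, $u\in\mathcal G_{j_0}$, has the form $\ip\theta{\mathcal Tf}$ with $|\theta|\le C$. Continuing the chain shows that $f(u)$ differs from its value at the nearest point of $\mathcal G_{j_0}$ to the left by at most $\sum_{j>j_0}|d_jf|$.

For $f=\tilde X_i$ or $f=\Delta_i$, Assumption \ref{a1} and Minkowski's inequality give
\begin{equation}\label{e:chain}
\|d_jf\|_J\le C\sqrt L\,2^{-j(\xi-1/2)},\qquad\|\mathcal Tf\|_J\le C\sqrt L .
\end{equation}
By (T1), $\|W(1,u)-W(1,v)\|_2\le C|u-v|^\xi$. Chaining therefore gives a continuous version of $W$. By Doob's inequality, the first bound in \eqref{e:chain} also holds in $L^2$ for $\sup_\lambda|d_jW(\lambda)|$. Now let $L\le CN$, and let $j_0$ be a large multiple of $\log N$. Then the uniform errors from discretizing $P_N$ and $W$ on $I$ have expectation at most $N^{-p}$. They are at most $N^{-1/2}$ outside an event of probability $O(Nx^{-p})$.

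\textbf{Compact domains.} Take $I=I_2$, so that $L\le CN^\rho$. Let $\Theta$ consist of the vectors $\theta/C$ representing point evaluations on $\mathcal G_{j_0}$. Its cardinality and the dimension of $\mathcal Tf$ are polynomial in $N$.

Apply Theorem \ref{t:vec} to $Y_i=\mathcal T\tilde X_i/(C\sqrt L)$. The Brownian motion $B(t)$ there has the law of $\sqrt N\,\mathcal TW(t/N)/(C\sqrt L)$. By gluing, the coupling extends to the full data and to $W$. Apply Lemma \ref{l:err} to $\mathcal T\Delta_i/(C\sqrt L)$, with $\sigma=CN^{-\gamma/J}/\sqrt L$. Outside an event of probability $CN^{1+\varepsilon}x^{-p}$, we obtain
\[
\|P_N-W\|\le CN^\varepsilon\big\{\sqrt{L/N}\,x+N^{-\gamma/J}\big\}.
\]
This proves part i) for fixed and increasing domains.

\textbf{The infinite domain.} Take $I=[-y,y]$ with $y=(\log N)^{2/\kappa}$, so that $L$ is polylogarithmic. It remains to bound both processes outside $I$. By Assumption \ref{a2} iii),
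\[
\E\sup_{\lambda,|u|>y}|P_N(\lambda,u)|\le C\sqrt N\exp(-y^\kappa/2).
\]
For $W$, choose $J'<J$ close to $J$, with $\nu(1-2/J')>1$. Interpolation between $L^2$ and $L^J$ gives $c>0$ and $\xi'>1/2$ such that, for $|u|,|v|>r$ and $|u-v|\le1$,
\[
\|\tilde X_i(u)\|_{J'}\le Ce^{-cr^\kappa},\qquad\|\tilde X_i(u)-\tilde X_i(v)\|_{J'}\le Ce^{-cr^\kappa}|u-v|^{\xi'} .
\]
By (T1), the same bounds hold for $W(1)$ in $L^2$. Chaining on unit intervals and Doob's inequality yield
\[
\E\sup_{\lambda,|u|>y}|W(\lambda,u)|\le C\sum_{r\ge\lfloor y\rfloor-1}e^{-cr^\kappa}.
\]
In particular, $W$ takes values in $\mathcal C_0(\R,\R^d)$. Both tails decay faster than any power of $N$, and part i) follows.

\textbf{The Prokhorov bound.} Choose $x=N^{(3-\rho)/(2p+2)}$. This lies in $[N^{1/p},N^{1/2}]$, because $0\le\rho<1-2/p$. Both $N^{(\rho-1)/2}x$ and $Nx^{-p}$ then equal $N^{-(p-2-p\rho)/(2p+2)}$. A coupling with $\PP(\|P_N-W\|>r)\le r$ implies $\pi_\infty(P_N,W)\le r$, which proves part ii). \hfill$\square$

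\section{Proof of Theorem \ref{t:low}}

It suffices to take $d=1$, since further components can be set to zero. Let $f$ be a Lipschitz function with compact support and $f(u_0)=1$ for some $u_0\in I_2$. We treat the two entries of $\tau_*$ separately.

\textbf{The case $\tau>\gamma/J$.} Let $X_i=0$, $M_N=N$ and $X_{i,M}=M^{-\gamma/J}\delta_if$, with i.i.d.\ standard normal $\delta_i$. The assumptions hold, $W=0$, and $\PP(\|P_N\|\ge N^{-\gamma/J})\ge0.3$. Hence $\pi_\infty(P_N,W)\ge\min(0.3,N^{-\gamma/J})$.

\textbf{The case $\tau>(p-2)/(2p+2)$.} As in the scalar lower bounds discussed in \cite{DMR}, we use rare, long excursions. For $0<b<\nu/J$, put
\[
p_b=\frac{\nu+1}{1+b},\qquad\tau_b=\frac{p_b-2}{2p_b+2}.
\]
Since $p_b\downarrow p$ as $b\uparrow\nu/J$, we can choose $b$ with $\tau_b<\tau$. Let $T_j$, $j\in\mathbb Z$, be i.i.d.\ positive integers with $\PP(T_j\ge k)=k^{-\nu-1}$. Let $\epsilon_j$ be independent symmetric signs. Define the strictly stationary sequence
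\[
e_i=\sum_{j\le i}\epsilon_jT_j^b\,1\{T_j>i-j\},\qquad X_{i,M}=X_i=e_if .
\]
By Rosenthal's inequality, $\E|e_i|^J\le C\{(\E T_0^{1+2b})^{J/2}+\E T_0^{1+Jb}\}<\infty$. The sequence $(e_i)_{i\ge h}$ agrees with a function of $(T_j,\epsilon_j)_{j\ge1}$, unless $T_j>h-j$ for some $j\le0$. That event has probability at most $Ch^{-\nu}$, so $\alpha(h)\le Ch^{-\nu}$. Thus the assumptions hold.

Choose $k=\lceil N^{3/\{(2p_b+2)(1+b)\}}\rceil$, so that $k\le N/2$ for large $N$. Both $r_N=k^{1+b}/\sqrt N$ and $Nk^{-\nu-1}$ are of exact order $N^{-\tau_b}$. With probability at least $cN^{-\tau_b}$, some $j\in[1,N/2]$ has $T_j\ge k$. For the first such $j$, the sum $e[j,j+k-1]$ equals $\epsilon_jkT_j^b$ plus terms that do not involve $\epsilon_j$. Its modulus is therefore at least $k^{1+b}$ with conditional probability at least $1/2$.

Let $\mathcal K$ be the closed set of functions $F$ such that
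\[
|F((l+k)/N,u_0)-F(l/N,u_0)|\ge r_N\quad\text{for some integer }0\le l\le N-k .
\]
We have shown that $\PP(P_N\in\mathcal K)\ge cN^{-\tau_b}$. If $W$ is within $r_N/4$ of $\mathcal K$, one of its corresponding increments is at least $r_N/2$ in modulus. This has probability at most $2N\exp(-ck^{1+2b})$, which decays faster than any power of $N$. By the definition of the Prokhorov metric, $\pi_\infty(P_N,W)\ge c'N^{-\tau_b}$ for all large $N$. \hfill$\square$

\end{document}
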